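\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Information symmetry and spectrality single out the Jordan-algebraic state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Information symmetry (IS) requires the two error probabilities to be equal in the optimal discrimination of two equiprobable pure states. Banik \emph{et al.} showed that it excludes the regular polygons with five or more vertices. We determine what the principle allows. Among all planar convex state spaces, only triangles, parallelograms and ellipses satisfy IS. In any finite dimension, a state space belongs to a Euclidean Jordan algebra if and only if it satisfies IS and each of its faces obeys a spectral theorem. No reversible transformations, filters, self-duality or composite systems are assumed. As a consequence, every self-dual cone whose states are mixtures of orthonormal pure states is Jordan-algebraic. This reduces strong symmetry to bit symmetry in the Barnum--Hilgert theorem, and removes the third-order condition from a recent entropic derivation of Jordan structure.
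\end{abstract}

\maketitle

\emph{Introduction.--}
Reconstructions of quantum theory try to recover its state space from requirements with an operational meaning \cite{Hardy,MM,CDP}. Many of them pass through the Euclidean Jordan algebras \cite{JNW,FK}. These describe real, complex and quaternionic quantum systems, balls of any dimension, one exceptional system, and direct sums of these, which include the classical systems. Alfsen and Shultz characterized this class using filters, symmetric transition probabilities and the preservation of purity by filters \cite{AS78,AS03}; see also \cite{Araki}. Barnum and Hilgert \cite{BH}, sharpening \cite{BMU}, obtained the simple algebras and the simplices from two postulates. Every state should be a mixture of perfectly distinguishable pure states, and the symmetry group should act transitively on lists of such states of each length. Their theorem remains the basis of current reconstructions \cite{Zhou}. Other routes use homogeneity of the cone \cite{Wilce,BUW}, or a third-order expansion of an entropy \cite{AOU}.

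Banik \emph{et al.} \cite{Banik} proposed a principle that refers only to the simplest guessing game. When one of two equally likely pure states has to be identified, the best strategy should fail equally often on each. They called this information symmetry (IS). They verified it in classical and quantum theory, and proved that regular polygons with at least five vertices violate it. Its consequences for other state spaces were left open.

Here we replace the exclusion of examples by two classification theorems. The first lists all planar state spaces that satisfy IS, with no further assumption. The second shows that, in every finite dimension, IS and a spectral axiom characterize the Jordan-algebraic state spaces. Its main tool is a law of inertia, which holds without an inner product and forces any two pure states to generate a two-level system. We then use the result to weaken the hypotheses of \cite{BH} and \cite{AOU}.

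\emph{Framework.--}
A system is given by a finite-dimensional real vector space $V$, a closed, pointed and generating convex cone $C\subset V$, and a functional $u$ that is positive on $C\setminus\{0\}$. We write $v\le w$ if $w-v\in C$. The state space is $\Omega=\{z\in C: u(z)=1\}$, and its extreme points are the pure states. We leave aside the trivial case where $\Omega$ is a point. Every linear functional $e$ with values in $[0,1]$ on $\Omega$ is an allowed effect. For $z\in C$, the smallest face of $C$ containing $z$ is denoted $F(z)$.

Put
\begin{equation}
N(v)=\max\{e(v): e \text{ an effect}\},
\end{equation}
and call $e$ \emph{optimal} for $v$ if $e(v)=N(v)$. Suppose that two states $x,y$ are equally likely, and that we guess $x$ when $e$ occurs and $y$ otherwise. The two error probabilities are $1-e(x)$ and $e(y)$. Their mean is $\frac12[1-e(x-y)]$, so the best strategies are the effects optimal for $x-y$ \cite{KMI}. The errors are equal when
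\begin{equation}\label{sym}
e(x)+e(y)=1 .
\end{equation}

\begin{definition}
$\Omega$ satisfies IS if, for all distinct pure states $x,y$, every effect optimal for $x-y$ obeys \eqref{sym}. It satisfies weak IS if, for each such pair, at least one optimal effect does.
\end{definition}

\begin{remark}
The polygon theorem of \cite{Banik} concerns the first of these notions. Every regular polygon satisfies weak IS. Indeed, some reflection $R$ of the polygon exchanges $x$ and $y$, and if $e$ is optimal, then $\frac12(e+u-e\circ R)$ is optimal and obeys \eqref{sym}.
\end{remark}

\begin{definition}
A frame is a list of pure states $x_1,\dots,x_k$ that admits effects $e_1,\dots,e_k$ with $e_i(x_j)=\delta_{ij}$ and $\sum_ie_i\le u$. A spectral decomposition of $v\in V$ is an expression $v=\sum_i\lambda_ix_i$ in a frame, with real coefficients that may vanish.
\end{definition}

A Euclidean Jordan algebra is a finite-dimensional real commutative algebra with unit that obeys $v\circ(v^2\circ w)=v^2\circ(v\circ w)$ and has an inner product making every multiplication operator self-adjoint. We call $\Omega$ a \emph{Jordan state space} if it is affinely isomorphic to the set of squares of trace one in such an algebra.

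\emph{Planar state spaces.--}
We start with bodies that have no flat parts. The following lemma holds in any dimension. It reduces to Brunn's classical characterization of ellipsoids by the midpoints of parallel chords \cite{Brunn}; for centrally symmetric bodies compare the characterizations of inner product spaces in \cite{Amir}. All lemmas are proved in the Supplementary.

\begin{lemma}\label{ell}
If every boundary point of $\Omega$ is pure and weak IS holds, then $\Omega$ is an ellipsoid.
\end{lemma}

\begin{theorem}\label{plane}
A two-dimensional state space satisfies IS if and only if it is a triangle, a parallelogram or an ellipse.
\end{theorem}

\begin{proof}
In a triangle or a parallelogram any two pure states are perfectly distinguishable, so both errors vanish. In a disc the optimal effect is unique, and the reflection in Remark 1 gives \eqref{sym}.

Conversely, assume IS. By Lemma \ref{ell} we may suppose that the boundary contains an edge, that is, a maximal segment of positive length. For an edge $E$, let $A(E)$ be the largest area of a triangle in $\Omega$ with base $E$. The lengths of the edges have a finite sum, so some edge $E=[a,a']$ maximizes $A$.

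Let $e$ be the effect that equals $1$ on $E$ and has minimum $0$. It vanishes on a segment $[b,b']$, possibly a point. Label the endpoints so that the rest of the boundary consists of an arc from $b$ to $a$ and an arc from $b'$ to $a'$. We claim that both arcs are segments.

Choose affine coordinates $(X,Y)$ with $b=(0,0)$, $a'=(1,0)$ and $a=(1,1)$. Then $e=X$ and $A(E)=1/2$. A pure state $z=(X,Y)$ strictly inside the first arc has $0<X<1$ and $Y>X$. If $Y\le1$, then
\[
a-z=(1-X)(c-b),\quad c=\Big(1,\frac{1-Y}{1-X}\Big)\in E .
\]
Since $e(c-b)=1$, the effect $e$ is optimal for $a-z$. But $e(a)+e(z)>1$, contrary to IS. Hence every such $z$ has $Y>1$.

In particular, the points of the arc just after $b$ are not pure, so the arc begins with an edge $[b,z]$. If $z\ne a$, the triangle with vertices $b,z,a'$ has area $Y/2>1/2$, which contradicts the choice of $E$. So the first arc is $[b,a]$. Exchanging primed and unprimed points gives the claim for the second arc.

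Thus $\Omega$ is a triangle or a trapezoid. In the latter case take new coordinates in which the vertices are $(0,0)$, $(1,0)$, $x=(t,1)$ and $y=(0,1)$, with $0<t\le1$. The effect $X$ is optimal for $x-y$, and \eqref{sym} gives $t=1$.
\end{proof}

\emph{Spectral state spaces.--}
Any polytope whose vertices are pairwise perfectly distinguishable, such as a hypercube, satisfies IS. To reach the Jordan state spaces we therefore need one more axiom.

\begin{definition}\label{spec}
$\Omega$ is spectral if, for every face $F$ of $C$, every $v\in\spn F$ has a spectral decomposition whose frame lies in $F$.
\end{definition}

Equivalently, any linear combination of two states can be diagonalized within the face that they generate. In quantum theory this is the diagonalization of $p\rho-(1-p)\sigma$ that solves the discrimination problem. We do not assume that the coefficients are unique, or that maximal frames have equal length.

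\begin{theorem}\label{main}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is a Jordan state space;
\item[(ii)] $\Omega$ is spectral and satisfies IS;
\item[(iii)] $\Omega$ is spectral and satisfies weak IS.
\end{itemize}
\end{theorem}

The proof rests on five lemmas. Call $v=a-b$ an \emph{orthogonal decomposition} if $a,b\in C$ and some effect has $e(a)=u(a)$ and $e(b)=0$.

\begin{lemma}\label{closed}
Under (iii), the set of pure states is closed.
\end{lemma}

\begin{lemma}[Law of inertia]\label{inertia}
Let $\Omega$ be spectral, with a closed set of pure states.

(a) All frames whose sum lies in $\inte C$ have the same length $r$, called the rank, and all other frames are shorter. Every $v\notin C\cup(-C)$ has a spectral decomposition of length $r$.

(b) Every $v$ has exactly one orthogonal decomposition $v=v_+-v_-$.

(c) The numbers $n_+(v)$ and $n_-(v)$ of positive and negative coefficients are the same in all spectral decompositions of $v$. If $v\le v'$, then $n_+(v)\le n_+(v')$.
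\end{lemma}

For pure states define $p(x,y)=1-N(x-y)^2$. This lies in $[0,1]$. It is symmetric in $x$ and $y$, because $u-e$ is an effect whenever $e$ is.

\begin{lemma}\label{ball}
Assume (iii). Then IS holds, and for distinct pure $x,y$ the set $\Omega\cap F(x+y)$ is affinely a Euclidean ball whose antipodal pairs are frames. If $x'$ is the antipode of $x$ in this ball and $p=p(x,y)$, then
\begin{equation}\label{split}
y=px+(1-p)x'+\tau ,
\end{equation}
where $f(\tau)=0$ for every positive functional $f$ with $f(x)=0$.
\end{lemma}

\begin{lemma}\label{linear}
Under (iii), for each pure $x$ the function $y\mapsto p(x,y)$ extends to a linear functional on $V$.
\end{lemma}

\begin{lemma}\label{ortho}
Suppose that $C$ is self-dual for an inner product in which every state is a mixture of orthonormal pure states. Then (iii) holds.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
With the trace inner product, the cone of squares of a Euclidean Jordan algebra is self-dual, and every state is a mixture of orthonormal primitive idempotents, which are pure \cite[Chs.~III, IV]{FK}. So (i) implies (iii) by Lemma \ref{ortho}. Conditions (ii) and (iii) are equivalent by Lemma \ref{ball}.

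Assume (iii). The pure states span $V$, so by Lemma \ref{linear} and symmetry, $p$ extends to a symmetric bilinear form $\langle\cdot,\cdot\rangle$ that is nonnegative on $C\times C$. Frames are orthonormal for this form. Hence $\langle v,v\rangle=\sum_i\lambda_i^2$ for a spectral decomposition of $v$, and the form is an inner product.

We build the product by the formula of Alfsen and Shultz \cite{AS78}, with orthogonal projections in place of their filters. For pure $x$, let $Q_x$ be the orthogonal projection onto the span of $\{z\in C:\langle x,z\rangle=0\}$, and define the self-adjoint operator
\[
L_xv=\tfrac12\big(v+\langle x,v\rangle x-Q_xv\big).
\]
Then $L_xx=x$. For each $z$ in the set just named, $\langle z,\cdot\rangle$ is positive and vanishes at $x$, so it vanishes on the vector $\tau$ in \eqref{split}. For pure $y\neq x$ this gives $Q_xy=(1-p)x'$, and therefore
\begin{equation}\label{prod}
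L_xy=\tfrac12\big[x+y-(1-p)(x+x')\big].
\end{equation}
Here $x+x'$ is twice the centre of the ball, so $L_xy=L_yx$. Consequently $x\circ y=L_xy$ extends to a commutative bilinear product on $V$ whose multiplication operators $L_v$ are all self-adjoint.

By \eqref{prod}, the members of a frame obey $x_i\circ x_j=\delta_{ij}x_i$. For $v=\sum_i\lambda_ix_i$ we get $v^k=\sum_i\lambda_i^kx_i$, however the product is bracketed. So the set of squares is $C$, and $v^2\circ v^2=v\circ(v\circ v^2)$. The Jordan identity now follows by a classical argument (cf.\ \cite{JNW}). Differentiating the last equation in $v$ gives
\[
4L_{v^2}L_v=L_{v^3}+L_vL_{v^2}+2L_v^3 ,
\]
and subtracting the adjoint equation gives $5[L_{v^2},L_v]=0$.

Finally, let $\one$ be the vector with $\langle\one,\cdot\rangle=u$. Equation \eqref{prod} yields $u(v\circ w)=\langle v,w\rangle$. Hence $\langle v\circ\one,w\rangle=\langle v,w\rangle$, and $\one$ is a unit. The pure states are idempotents on extreme rays of $C$. They are thus primitive and have trace one, so $u$ is the trace.
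\end{proof}

Lemma \ref{ortho} and Theorem \ref{main} combine to give a criterion in which IS no longer appears.

\begin{theorem}\label{selfdual}
If $C$ is self-dual for an inner product in which every state is a mixture of orthonormal pure states, then $\Omega$ is a Jordan state space.
\end{theorem}

A state space is \emph{bit-symmetric} if its affine symmetries act transitively on frames of length two \cite{MU}. Barnum and Hilgert \cite{BH} assume transitivity on frames of every length.

\begin{corollary}\label{bit}
If $\Omega$ is bit-symmetric and every state is a mixture of the members of some frame, then $\Omega$ is a simplex or the state space of a simple Euclidean Jordan algebra.
\end{corollary}

\begin{proof}
By \cite[Theorem 1]{MU}, bit symmetry makes $C$ self-dual for an inner product in which pure states have unit norm and perfectly distinguishable states are orthogonal. So Theorem \ref{selfdual} applies. Suppose the algebra has several simple summands, one of them different from $\mathbb R$. A frame of length two in that summand generates a ball of dimension at least two. A pair taken from different summands generates a segment. This contradicts bit symmetry.
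\end{proof}

Arai, Ono and Umekawa \cite{AOU} study an entropy bounded by the logarithm of the maximal number of perfectly distinguishable states. They speak of capacity saturation if some state attains the bound, and of $k$th-order regularity if the entropy has a Taylor expansion of order $k$ at that state. They derive Jordan structure from saturation and third-order regularity.

\begin{corollary}
Capacity saturation and second-order regularity already imply that $\Omega$ is a Jordan state space.
\end{corollary}

\begin{proof}
By \cite[Theorem 4]{AOU}, these conditions make $C$ self-dual for an inner product in which every vector has a spectral decomposition in an orthonormal frame. Apply Theorem \ref{selfdual}.
\end{proof}

\emph{Discussions.--}
Theorem \ref{plane} contains the polygon theorem of \cite{Banik} and completes it in the plane. Only the classical trit, the square bit and the real qubit survive. Theorem \ref{main} turns IS into a reconstruction axiom. Given spectrality, one scalar equation for each pair of pure states produces the inner product, the Born rule and the Jordan product. Direct sums are included, so superselection rules need no separate treatment. Complex quantum theory can then be selected by known conditions on composites \cite{BW}.

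Neither hypothesis of Theorem \ref{main} can be dropped. The square satisfies IS but is not spectral. The unit disc of the $\ell_4$ norm is spectral but violates weak IS. The restriction of IS to pure states also matters. The classical states $(\frac23,\frac13,0)$ and $(0,\frac23,\frac13)$ have the unique optimal effect $(1,0,0)$, with errors $\frac13$ and $0$. The extension to mixed states suggested in \cite{Banik} therefore fails for a trit, and likewise for a qutrit.

We have assumed finite dimension and unrestricted effects. Definition \ref{spec} also asks more than the decomposability of states used in \cite{BMU,BH} and in Corollary \ref{bit}. By Theorem \ref{plane}, that weaker property and IS suffice for Jordan structure in the plane. We do not know whether they suffice in every dimension.

\onecolumngrid
\section{Supplementary}

\subsection{Preliminaries on faces and frames}
We use the following standard facts \cite{Rock}. Faces of $C$ are closed, and $F(z)=\{w\in C: w\le Mz\text{ for some }M>0\}$. The point $z$ lies in the relative interior of $F(z)$, and a positive functional that vanishes at $z$ vanishes on $F(z)$. In particular, a nonzero effect is strictly positive on $\inte C$.

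If $v=a-b$ is an orthogonal decomposition, then $N(v)=u(a)$, and an effect $e$ is optimal for $v$ exactly when $e(a)=u(a)$ and $e(b)=0$. A spectral decomposition has coefficients $\lambda_i=e_i(v)$, and its positive and negative terms form an orthogonal decomposition. So $e$ is optimal exactly when $e(x_i)=1$ for $\lambda_i>0$ and $e(x_i)=0$ for $\lambda_i<0$. One optimal effect is $\sum_{\lambda_i>0}e_i$.

A nonzero face $F$ of a spectral system is a system in its own right, and frames of $\Omega$ contained in $F$ are frames of $F$. Hence $F$ is spectral, and its function $N$ is the restriction of that of $\Omega$. Optimal effects therefore restrict to optimal effects, and $F$ inherits weak IS from $\Omega$.

Frames are linearly independent, so their length is at most $\dim V$. Suppose the pure states form a closed set. Then the frames of a given length, together with their effects, form a compact set. Given spectral decompositions of $v_n\to v$, we can pass to a subsequence along which the length and the signs are constant and all states, effects and coefficients converge. The result is a spectral decomposition of $v$, in which some coefficients may have become zero. We call this \emph{passing to the limit}.

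\subsection{Proof of Lemma \ref{ell}}
The convex function $N$ is differentiable on a dense subset of $\ker u$ \cite[Theorem 25.5]{Rock}. Let $v\neq0$ belong to this subset. An effect optimal for $v$ restricts to a subgradient of $N|_{\ker u}$ at $v$, so any two such effects differ by a multiple of $u$. Each has minimum $0$ and maximum $1$ on $\Omega$, since otherwise it could be shifted and rescaled to do better. Hence there is a unique optimal effect $e_v$.

A line parallel to $v$ through the interior of $\Omega$ meets the boundary in two pure states. By weak IS their midpoint satisfies $e_v=1/2$. Thus the affine reflection
\[
R_vz=z-\frac{2e_v(z)-1}{e_v(v)}\,v
\]
reverses each such chord, and so maps $\Omega$ onto itself.

Choose Euclidean coordinates in which the ellipsoid of least volume containing $\Omega$ is the unit ball. This ellipsoid is unique, so every affine symmetry of $\Omega$ is orthogonal. In particular $R_v$ is the orthogonal reflection in $v^\perp$. The symmetry group is closed and the vectors $v$ are dense, so the group contains every orthogonal reflection. It is therefore the full orthogonal group, and $\Omega$ is a ball. \hfill$\square$

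\subsection{Proof of Lemma \ref{closed}}
Let pure states $x_n$ converge to $z$. Write $z=\sum_{i=1}^k\lambda_iz_i$ in a frame, with all $\lambda_i>0$, and suppose $k\ge2$. For large $n$ choose an effect that is optimal for $x_n-z_1$ and has equal errors. A limit point $e$ of these effects obeys $e(z)+e(z_1)=1$ and is optimal for
\[
z-z_1=-(1-\lambda_1)z_1+\sum_{i\ge2}\lambda_iz_i .
\]
Optimality forces $e(z_1)=0$ and $e(z_i)=1$ for $i\geq2$. Then $e(z)+e(z_1)=1-\lambda_1<1$, a contradiction. So $z$ is pure. \hfill$\square$

\subsection{Proof of Lemma \ref{inertia}}
We use induction on $\dim V$. For a point or a segment the statements are immediate, so let $\dim V\ge3$. By induction every proper face $F$ has a rank $\rk F$, with $\rk\{0\}=0$, and a strictly smaller face has strictly smaller rank. Every spectral decomposition of a point $z\in\partial C$ has exactly $\rk F(z)$ nonzero coefficients. Let $I=V\setminus(C\cup(-C))$ be the open set of indefinite vectors.

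\medskip
{\bf Step 1: the orthogonal decomposition is unique.}
Existence follows from spectrality. Let $v=a-b=a'-b'$ be two orthogonal decompositions, so that $u(a)=u(a')=N(v)$. Suppose that $\delta=a'-a=b'-b$ is nonzero. Then $u(\delta)=0$ and $b+b'\ne0$. Fix an effect $e$ optimal for $v$, and put $F=\{z\in C: e(z)=u(z)\}$. This face contains $a$ and $a'$. It is proper because $e(b+b')=0$.

We first show that every nonzero $z\in F$ has a spectral decomposition with positive coefficients whose effects all vanish on $\delta$. For $\epsilon>0$, the expression $z-\epsilon(b+b')$ is an orthogonal decomposition. Every effect optimal for this vector therefore vanishes on $b$ and $b'$. Take a spectral decomposition of the vector. The effects belonging to positive coefficients sum to an optimal effect, so each of them vanishes on $b$ and $b'$, and hence on $\delta$. Now pass to the limit $\epsilon\to0$ and discard the zero terms.

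The line $a+\mathbb R\delta$ meets $C$ in a compact segment of positive length, contained in $F$. All interior points of this segment generate the same face $F_1\subset F$. An endpoint $z_0$ generates a strictly smaller face. Decompose interior points $z$ as above, and pass to the limit $z\to z_0$. We obtain a spectral decomposition of $z_0$ with $\rk F_1$ terms, with all $x_i\in F_1$ and all $e_i(\delta)=0$. Since $\rk F(z_0)<\rk F_1$, some coefficient $e_i(z_0)$ is zero. This $e_i$ vanishes on the whole segment, and so on $F_1$. That contradicts $e_i(x_i)=1$ and proves (b).

\medskip
{\bf Step 2: monotonicity outside $\inte C$.}
If $v_+\in\inte C$, then only $u$ is optimal for $v$, so $v_-=0$ and $v\in\inte C$. For $v\notin\inte C$, the number $n_+(v)=\rk F(v_+)$ is therefore well defined. Passing to the limit shows that $n_+$ is lower semicontinuous on $V\setminus\inte C$. We put $n_-(v)=n_+(-v)$.

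Let $v\notin\inte C$ and $w\in\inte C$. Then $v-sw\notin\inte C$ for all $s\geq0$. We claim that
\begin{equation}\label{local}
n_+(v-sw)\le n_+(v)\quad\text{for all sufficiently small }s>0 .
\end{equation}
Otherwise take counterexamples $s_n\downarrow0$, decompose $v-s_nw$, and pass to the limit. Let $J$ index the coefficients that are positive along the sequence, and let $e^{(n)}$ be the sum of their effects. Then $e^{(n)}$ is optimal for $v-s_nw$, and its limit $e=\sum_{i\in J}e_i$ is optimal for $v$. As $|J|>n_+(v)$, some $j\in J$ has $e_j(v)=0$. So $e'=e-e_j$ is also an effect optimal for $v$. We have
\[
e^{(n)}(v)-s_ne^{(n)}(w)\ \ge\ e'(v)-s_ne'(w),\qquad e^{(n)}(v)\le e'(v).
\]
Hence $e^{(n)}(w)\le e'(w)$. In the limit $e_j(w)\le0$, which is impossible for a nonzero effect. This proves \eqref{local}.

The inequality extends to all $s\geq0$. If it did not, let $s_0$ be the infimum of the values at which it fails. It holds at $s_0$, trivially if $s_0=0$ and by lower semicontinuity otherwise. It then holds just beyond $s_0$, by \eqref{local} applied to $v-s_0w$, and this is a contradiction. Finally, lower semicontinuity lets us replace $w\in\inte C$ by any $w\in C$. Thus $n_+$ is monotone on $V\setminus\inte C$.

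\medskip
{\bf Step 3: the rank.}
Let $r\geq2$ be the greatest length of a frame, and let $S$ be the union of the linear spans of the frames of length $r$. The set $S$ is closed and meets $I$.

Take $v=\sum_{i=1}^r\lambda_ix_i\in S\cap I$ and $w\in\inte C$. For small $s>0$ we have $v+sw\in I$, and $v+sw\ge v+s'\sum_ix_i$ for some $s'>0$. Monotonicity and lower semicontinuity give, respectively,
\[
n_+(v+sw)\ge r-n_-(v),\qquad n_-(v+sw)\ge n_-(v).
\]
So $v+sw\in S$. Applying this to $-v$ shows that $v-sw\in S$ for small $s>0$ too. A line with direction in $\inte C$ meets $I$ in an interval, and we have shown that $S$ is both open and closed in that interval. The interval therefore lies in $S$ as soon as one of its points does.

It follows that $S\cap I$ is open. Indeed, fix a small $s>0$ with $v+sw\in S\cap I$. Every $v'$ near $v$ lies in $I$ and satisfies $v+sw-v'\in\inte C$, so $v'\in S$.

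The set $I$ is connected. Each of its points is joined to $\ker u\setminus\{0\}\subset I$ within such an interval, and $\dim\ker u\ge2$. Hence $I\subset S$.

Now let $x_1,\dots,x_k$ be any frame, with sum $z$. If $z\in\inte C$, then $k\ge2$ and $v=x_1-\sum_{i\ge2}x_i$ lies in $I$. It has a spectral decomposition of length $r$, with $n_+(v)+n_-(v)=k$ nonzero coefficients. The effect of a zero coefficient would vanish on $v_++v_-=z$, which is impossible. So $k=r$.

If $z\in\partial C$, then $z-sw\notin C$ for $s>0$, so its spectral decompositions have a negative coefficient. Passing to the limit $s\to0$ gives a decomposition of $z$ with $\rk F(z)=k$ positive coefficients and at least one zero coefficient. So $k<r$.

This proves (a). It also shows that $n_+=r$ on $\inte C$, which completes (c). \hfill$\square$

\subsection{Proof of Lemma \ref{ball}}
Regard $F=F(x+y)$ as a system. By Lemma \ref{closed}, Lemma \ref{inertia} applies to it. Since $x+y$ is interior to $F$, every $v\in\spn F$ near $x-y$ satisfies $-2y\le v\le2x$. By Lemma \ref{inertia}(c), such a $v$ has $n_+(v)\le1$ and $n_-(v)\le1$. On the other hand, $x-y$ has a spectral decomposition of length $\rk F$, and an arbitrarily small change makes all its coefficients nonzero. Hence $\rk F=2$.

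By Lemma \ref{inertia}(a), every relative boundary point of $B=\Omega\cap F$ is pure. Since $F$ inherits weak IS, Lemma \ref{ell} identifies $B$ with a unit ball. Write $\hat z$ for the position of $z\in B$ in this ball.

Let $a,a'$ be antipodal. By spectrality, $a-a'$ is a positive multiple of $c-c'$ for a frame $(c,c')$ of $\Omega$ contained in $B$. Perfectly distinguishable points of a ball are antipodal, and parallel diameters coincide. So $(a,a')=(c,c')$ is a frame of $\Omega$.

Now write $x-y=t(a-a')$ with $a,a'$ antipodal and $t=|\hat x-\hat y|/2$. Then $N(x-y)=t$, and so
\[
p(x,y)=1-t^2=\tfrac12(1+\hat x\cdot\hat y).
\]
An effect optimal for $x-y$ takes the values $1$ at $a$ and $0$ at $a'$, so it equals $\frac12(1+\hat a\cdot\hat z)$ on $B$. As $\hat x+\hat y$ is perpendicular to $\hat x-\hat y$, it obeys \eqref{sym}. Thus IS holds.

Finally, $\tau=y-px-(1-p)x'$ is the displacement $\hat y-(\hat x\cdot\hat y)\hat x$, which is tangent to the ball at $x$. A positive functional with $f(x)=0$ attains its minimum over $B$ at $x$, so $f(\tau)=0$. \hfill$\square$

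\subsection{Proof of Lemma \ref{linear}}
Fix a pure state $x$, and let $G$ be the set of effects that vanish at $x$. Write $v\equiv v'$ if $g(v)=g(v')$ for all $g\in G$. By \eqref{split}, for $g\in G$ and pure $y\neq x$,
\begin{equation}\label{quad}
g(y)=\big(1-p(x,y)\big)\,g(x')\le N(x-y)^2 .
\end{equation}
Let $r$ be the rank of $\Omega$. Let $\Gamma\subset G$ consist of the sums $e_2+\dots+e_r$, taken over all frames $(x,c_2,\dots,c_r)$ and all choices of their effects. This set is compact. We shall show that it contains a largest element of $G$.

\medskip
{\bf Step 1.} \emph{For every $w\in\inte C$ there are $b\in C$ and $g\in\Gamma$ with $w\equiv b$ and $g(b)=u(b)$.}

For small $s>0$ the vector $x-sw$ is indefinite, and $x-sw\le x$. By Lemma \ref{inertia} it has a spectral decomposition of length $r$ with exactly one positive coefficient:
\[
x-sw=\alpha_sa_s-b_s .
\]
Here $a_s$ is pure and $b_s$ is a nonnegative combination of the other $r-1$ members of the frame. Since $\alpha_s=N(x-sw)\le1$, we have $u(b_s)\le s\,u(w)$ and $x-a_s\le sw$. So $N(x-a_s)\le s\,u(w)$, and $a_s\to x$. By \eqref{quad}, every $g\in G$ satisfies
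\[
g(b_s/s)=g(w)+\alpha_s\,g(a_s)/s=g(w)+O(s).
\]
The coefficients of $b_s/s$ are bounded. Along a sequence $s\to0$, the frames converge to a frame $(x,c_2,\dots,c_r)$, and $b_s/s$ converges to a nonnegative combination $b$ of the $c_j$. Then $w\equiv b$, and $g=e_2+\dots+e_r$ satisfies $g(b)=u(b)$. In particular, $\Gamma$ is nonempty.

\medskip
{\bf Step 2.} Fix $w\in\inte C$, and choose $g_0\in\Gamma$ that \emph{minimizes} $g(w)$ over $\Gamma$. Let $(x,c_2,\dots,c_r)$ be a frame that gives $g_0$, and put
\[
h=c_2+\dots+c_r,\qquad H=\{z\in C: g_0(z)=u(z)\}.
\]
By Lemma \ref{inertia}(a), $x+h\in\inte C$. The face $H$ is proper and contains the $c_j$. Hence $\rk H=r-1$, and $h$ lies in its relative interior. We claim that $w\equiv d$ for some $d\in\spn H$.

Choose $\epsilon>0$ with $w'=x+h-\epsilon w\in\inte C$. Step 1 gives $b\in C$ and $g_1\in\Gamma$ with $w'\equiv b$ and $g_1(b)=u(b)$. We have $g_1(h)\le u(h)=g_0(h)$ and $g_1(w)\ge g_0(w)$. Therefore
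\[
u(b)=g_1(h)-\epsilon g_1(w)\ \le\ g_0(h)-\epsilon g_0(w)=g_0(b)\ \le\ u(b).
\]
So $b\in H$, and $d=(h-b)/\epsilon$ has the required properties.

\medskip
{\bf Step 3.} \emph{The vector $d$ lies in $H$.}

Every nonzero $g\in G$ has $g(h)=g(x+h)>0$ and $g(d)=g(w)>0$. It is thus strictly positive on the segment $[h,d]$. If $d\notin H$, this segment contains a point $z$ on the relative boundary of $H$. Then $z\ne0$ and $\rk F(z)\le r-2$.

The effect $g_0$ shows that $z-x$ is an orthogonal decomposition. By Lemma \ref{inertia}, this vector has a spectral decomposition of length $r$ with positive part $z$ and negative part $x$. At most $r-1$ of its coefficients are nonzero. The effect of a zero coefficient is a nonzero member of $G$ that vanishes at $z$, which is a contradiction.

\medskip
{\bf Step 4.} For every $g\in G$ we now have
\[
g(w)=g(d)\le u(d)=g_0(d)=g_0(w)=\min_{g'\in\Gamma}g'(w).
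\]
This holds for every $w\in\inte C$. Any fixed $g_x\in\Gamma$ therefore satisfies $g_x\ge g$ on $C$ for all $g\in G$.

For pure $y\ne x$, the pair $(x,x')$ is a frame by Lemma \ref{ball}. So some $g\in G$ has $g(x')=1$, and hence $g_x(x')=1$. Equation \eqref{quad} gives $g_x(y)=1-p(x,y)$, which also holds for $y=x$. The required functional is $u-g_x$. \hfill$\square$

\subsection{Proof of Lemma \ref{ortho}}
By hypothesis pure states have norm one and mixed states have smaller norm. So the pure states form a closed set. By self-duality, $u=\langle\one,\cdot\rangle$ for some $\one\in\inte C$.

Let $F$ be a nonzero face. Suppose that $m$ lies in its relative interior and that $\langle m,y\rangle=1$ for all states $y\in F$. We claim that every $v\in\spn F$ is a linear combination of orthonormal pure states of $F$ whose sum is $m$.

For small $\epsilon\geq0$ write $m+\epsilon v=\sum_{j=1}^k\lambda_jy_j$, with $\lambda_j>0$ and the $y_j$ orthonormal and pure. The $y_j$ lie in $F$, and $k\le\dim V$. Taking inner products with $y_j$ and with $m$ gives
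\[
\lambda_j=1+\epsilon\langle v,y_j\rangle,\qquad \sum_j\lambda_j=\|m\|^2+\epsilon\langle m,v\rangle .
\]
The case $\epsilon=0$ shows that $\|m\|^2$ is an integer. For small $\epsilon>0$ we get $k=\|m\|^2+O(\epsilon)$, and hence $k=\|m\|^2$. Then $\|m-\sum_jy_j\|^2=k-2k+k=0$, and so $v=\sum_j\langle v,y_j\rangle y_j$. This proves the claim.

The claim applies to $F=C$ with $m=\one$. For a general face $F$, take $h$ in its relative interior, and use this case to write $h=\sum_i\mu_ix_i$ with $\sum_ix_i=\one$. Here $\mu_i=\langle h,x_i\rangle\ge0$. The vector $m=\sum_{\mu_i>0}x_i$ lies in the relative interior of $F$. Also $\one-m\in C$ is orthogonal to $h$, and hence to $F$. So the claim applies to $F$ and $m$. The orthonormal families it provides are frames, with effects $\langle y_j,\cdot\rangle$, because $m\le\one$. Thus $\Omega$ is spectral.

Let $x,y$ be distinct pure states. Since $-y\le x-y\le x$, Lemma \ref{inertia}(c) shows that an orthonormal spectral decomposition of $x-y$ has the form $t(a-b)$ with $t>0$. The functional $e=\frac12\langle\one+a-b,\cdot\rangle$ is an effect, because inner products of states lie in $[0,1]$. It is optimal, since $e(a)=1$ and $e(b)=0$. Finally,
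\[
e(x)+e(y)=1+\frac{\|x\|^2-\|y\|^2}{2t}=1 ,
\]
so weak IS holds. \hfill$\square$

\end{document}
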